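# A one-step proof of the gap estimates of Yau and Andrews–Clutterbuck

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Yau's lower bound for the spectral gap of a Schrödinger operator with strongly convex potential. The proof applies one maximum principle to the geometric mean of two heat solutions. It has no separate log-concavity step, never differentiates the equation, and uses only continuity at the boundary. The same argument gives the sharp bound $3\pi^2/d^2$ of Andrews and Clutterbuck.

## 1. Statement and background

Let $\Omega\subset\mathbb R^n$ be a bounded convex open set of diameter $d$. Let $V$ be Lipschitz on $\overline\Omega$, and suppose that $V-\frac c2|x|^2$ is convex for some $c\ge0$. Let $\lambda_1<\lambda_2$ be the first two Dirichlet eigenvalues of $H=-\Delta+V$, with orthonormal eigenfunctions $u_1>0$ and $u_2$.

Yau's main theorem [Y, Theorem 1.2] states that, for $c>0$ and $0<\beta<\sqrt2$,

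$$
\lambda_2-\lambda_1\ \ge\ \frac{\theta^2}{d^2}+\beta\sqrt c,
\qquad
\theta=\arcsin\Big(1+\frac{\beta}{\sqrt2-\beta}\Big)^{-1/2}. \tag{1}
$$

The boundary condition is Dirichlet, as in [Y, Theorem 2.1], on which his proof rests. We prove a stronger statement.

**Theorem.** $\displaystyle \lambda_2-\lambda_1\ge\max\Big\{\frac{3\pi^2}{d^2},\ \sqrt{2c}\Big\}.$

This implies (1). Indeed, $\beta=\sqrt2\cos^2\theta$ and $\theta\le\frac\pi2\sin\theta$, so

$$
\frac{\theta^2}{d^2}+\beta\sqrt c
\ \le\ \frac{\pi^2}{4d^2}\sin^2\theta+\sqrt{2c}\,\cos^2\theta
\ \le\ \max\Big\{\frac{\pi^2}{4d^2},\ \sqrt{2c}\Big\}. \tag{2}
$$

### Previous results

For convex $V$, Singer, Wong, Yau and Yau [SWYY] proved the bound $\pi^2/(4d^2)$. Yu and Zhong [YZ] improved it to $\pi^2/d^2$. The bound $\sqrt{2c}$ is in [Y], and it also follows from the log-concavity and variance inequalities of Brascamp and Lieb [BL].

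Andrews and Clutterbuck [AC] proved a sharp comparison with a one-dimensional operator, which contains the Theorem. Ni [N] gave a more direct elliptic proof of their bound $3\pi^2/d^2$, and Gong, Li and Luo [GLL] gave probabilistic proofs. Amato, Bucur and Fragalà [ABF] refined the bound for $V=0$, taking the log-concavity estimate of [AC] as input.

The earlier proofs known to me all have two stages. They first prove a concavity estimate for $\log u_1$, and then use it to bound an eigenvalue of $\Delta+2\nabla\log u_1\cdot\nabla$. The maximum principle proofs need the following ingredients.

| Ingredient | [Y] | [AC] | [N] |
|---|---|---|---|
| A maximum principle for derivatives of $\log u_1$ | §2 | Theorem 4.1 | Theorem 2.1 |
| Boundary behaviour of $\nabla^2\log u_1$ | §2 | Lemmas 4.2, 4.3 | §3 |
| Regularity of $u_2/u_1$ up to the boundary | Lemma 1.1 | Proposition 3.1 | quoted in §5 |
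| A second maximum principle, for $u_2/u_1$ | Theorem 1.1 | Theorem 2.1 | §5 |

Bryan, Clutterbuck and Rankin [BCR] recently gave a simple proof that $u_1$ is log-concave. A gap estimate based on it still requires the second stage.

### What is new

The bounds are known, and the contribution is the proof. All four ingredients above are replaced by one lemma, which compares the values of two heat solutions at four points of a chord. To my knowledge this lemma is new. The quantity maximized is continuous on a compact set, and it cannot be positive if the chord reaches $\partial\Omega$. Thus no boundary analysis is needed, and $\Omega$ need not be smooth or strictly convex.

Several ideas are borrowed. Multi-point maximum principles for concavity go back to Korevaar [K]. Geometric means of solutions appear in PDE proofs of Prékopa–Leindler and Brunn–Minkowski inequalities; see [ILS, BCR]. From [AC] I take the one-dimensional models, the mirror-symmetric variation of a pair of points, and the idea of reading the gap from a decay rate.

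Section 2 contains the whole proof. Yau also states (1) for a drift Laplacian on a manifold, as a step towards his main theorem. We do not need that statement, but the Appendix proves it for completeness.

## 2. Proof of the Theorem

Besides the spectral theorem, we use only the classical solvability of the heat equation on a convex domain (see [F, Chapters 2–3]). Let $w_0\in C(\overline\Omega)$ be positive in $\Omega$ and zero on $\partial\Omega$. Then $w=e^{-tH}w_0$ is continuous on $\overline\Omega\times[0,\infty)$, positive in $\Omega$ and zero on $\partial\Omega$. It solves $w_t=\Delta w-Vw$ classically in $\Omega\times(0,\infty)$. We call such a $w$ a *positive solution*.

### 2.1. Two one-dimensional models

For $r\in[-d/2,d/2]$, fix either row of the following table. Here $0<a<\pi/d$ and $k=\sqrt{c/2}$, and primes denote derivatives in $r$.

| $\varphi(r)$ | $\psi(r)$ | $U=\varphi''/\varphi$ | $\Gamma$ |
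|---|---|---|---|
| $\cos ar$ | $\sin ar$ | $-a^2$ | $3a^2$ |
| $e^{-kr^2/2}$ | $r/d$ | $\frac c2r^2-k$ | $2k=\sqrt{2c}$ |

It suffices to prove $\lambda_2-\lambda_1\ge\Gamma$, since we may then let $a\uparrow\pi/d$.

In both rows $\varphi$ is even and positive, $\psi$ is odd, $|\psi|<1$ and $\psi'>0$. Also $(\varphi\psi)''=(U-\Gamma)\varphi\psi$. Put

$$
\eta(r,t)=\varphi(r)\big(1+e^{-\Gamma t}\psi(r)\big)>0,\qquad b=\eta'/\eta .
$$

Then

$$
\eta_t=\eta''-U\eta,\qquad b(r,t)+b(-r,t)>0. \tag{3}
$$

The inequality holds because $b$ is the odd function $\varphi'/\varphi$ plus a positive function.

For a unit vector $e$ and $m\pm re\in\overline\Omega$, put

$$
Q(m,e,r)=\tfrac12\big(V(m+re)+V(m-re)\big)-U(r).
$$

By the hypothesis on $V$, this function is even and convex in $r$. Hence it is nondecreasing in $|r|$. Adding a constant to $V$ does not change the gap, so we may assume $Q>0$.

### 2.2. The chord inequality

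For two positive solutions $v$ and $w$, define

$$
G(m,e,r,t)=\frac{\sqrt{v(m+re,t)\,w(m-re,t)}}{\eta(r,t)}.
$$

**Lemma.** *Suppose that the inequality*

$$
G(m,e,r,t)\le G(m,e,s,t)\qquad\big(|e|=1,\ \ |s|\le r,\ \ m\pm re\in\overline\Omega\big) \tag{4}
$$

*holds at $t=0$. Then it holds for all $t\ge0$.*

**Proof.** We first compute the equation satisfied by $G$ at interior points. Write $x=m+re$, $y=m-re$ and $g=\eta G=\sqrt{v(x)w(y)}$. Set

$$
p=\tfrac12\big(\nabla\log v(x)+\nabla\log w(y)\big),\qquad
q=\tfrac12\big(\nabla\log v(x)-\nabla\log w(y)\big).
$$

Let $\perp$ denote the component orthogonal to $e$. Let $\Delta^\perp$ be the Laplacian in $m$ in the $n-1$ directions orthogonal to $e$, and let $\nabla_e$ be the gradient in $e$ on the unit sphere. Then

$$
\nabla_m\log g=p,\qquad(\log g)'=q\cdot e,\qquad\nabla_e\log g=r\,q^\perp .
$$

Put $S=\frac12\big(\Delta\log v(x)+\Delta\log w(y)\big)$, so that $S=\Delta^\perp\log g+(\log g)''$. The heat equation and the chain rule give, respectively,

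$$
\frac{g_t}{g}=S+|p|^2+|q|^2-\frac{V(x)+V(y)}2,
\qquad
\frac{\Delta^\perp g+g''}{g}=S+|p^\perp|^2+(q\cdot e)^2 .
$$

Subtract these, substitute $g=\eta G$, and use (3). With $A=G\,p\cdot e$ and $B=G\,q^\perp$, we obtain

$$
G_t=\Delta^\perp G+G''+2bG'+\frac{A^2+|B|^2}{G}-QG. \tag{5}
$$

Note that $A=e\cdot\nabla_mG$ and $rB=\nabla_eG$.

For any function $F$, abbreviate $F(m,e,r,t)$ to $F(r)$, and write $[F]=F(r)-F(s)$. Suppose that (4) fails at some time $T$. Then $[G]$ has a positive maximum on the compact set of all $(m,e,r,s,t)$ as in (4) with $0\le t\le T$.

At a maximum point we have $t>0$, so $[G_t]\ge0$. We also have $s<r$, so $r>0$. Since $G(r)>0$, the points $m\pm re$ lie in the open set $\Omega$. By convexity so do $m\pm se$. Thus $G(r)>G(s)>0$, and (5) holds at both $r$ and $s$. We compare its terms.

1. **Translate the chord.** Varying $m$ gives $A(r)=A(s)$ and $[\Delta^\perp G]\le0$.

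2. **Rotate the chord.** Varying $e$ gives $rB(r)=sB(s)$, so $|B(r)|\le|B(s)|$. (If $n=1$, then $B=0$.) Together with step 1 and $G(r)>G(s)$, this gives
$$\big[(A^2+|B|^2)/G\big]\le0 .$$

3. **Stretch the chord.** The pair $(r+\tau,s-\tau)$ is admissible for small $\tau$ of either sign, even if $s=-r$. Hence $[G'']\le0$ and $G'(s)=-G'(r)$. The latter gives
$$[bG']=\big(b(r)+b(s)\big)G'(r).$$
If $s>-r$, then $r$ alone can be varied in both directions, so $G'(r)=0$. If $s=-r$, then $r$ alone can still be increased, so $G'(r)\le0$, while $b(r)+b(s)>0$ by (3). In both cases $[bG']\le0$.

4. **The potential.** Since $Q(r)\ge Q(s)>0$, we have $[QG]>0$.

Now (5) gives $[G_t]<0$, a contradiction. ∎

### 2.3. From the chord inequality to the gap

**Initial data.** Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, which is concave on $\overline\Omega$. Choose $N$ so large that $Nr^2+\log\varphi(r)$ is convex, and set

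$$
w_0=\delta\,e^{-N|x|^2},\qquad z=\langle w_0,u_2\rangle u_1-\langle w_0,u_1\rangle u_2 .
$$

Then $\langle w_0,z\rangle=0$, and $z\ne0$ because $\langle w_0,u_1\rangle>0$. Choose $h\in C_c^\infty(\Omega)$ with $\langle hw_0,z\rangle\neq0$. For small $\varepsilon>0$, put $v_0=(1+\varepsilon h)w_0$. Then $\langle v_0,z\rangle\ne0$.

Let $v,w$ be the positive solutions with these initial data. We have

$$
G(m,e,r,0)=e^{-N|m|^2}\cdot\sqrt{\delta(m+re)\,\delta(m-re)}\cdot\frac{e^{-Nr^2}}{\varphi(r)}\cdot\frac{\sqrt{1+\varepsilon h(m+re)}}{1+\psi(r)} .
$$

The two middle factors are even and log-concave in $r$, so they are nonincreasing in $|r|$. Since $\min\psi'>0$, the last factor is decreasing in $r$ for all $m,e$ once $\varepsilon$ is small enough. So (4) holds at $t=0$, and by the Lemma it holds for all $t$.

**Decay.** Write two distinct points of $\Omega$ as $x=m+re$ and $y=m-re$ with $r>0$. Taking $s=-r$ in (4) gives

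$$
\frac{v(x,t)\,w(y,t)}{v(y,t)\,w(x,t)}
\le\Big(\frac{1+e^{-\Gamma t}\psi(r)}{1-e^{-\Gamma t}\psi(r)}\Big)^2
\le1+Ce^{-\Gamma t},
$$

where $C$ is independent of $x,y,t$. The same bound holds with $x$ and $y$ exchanged. Hence $\Psi(x,y,t)=v(x,t)w(y,t)-v(y,t)w(x,t)$ satisfies

$$
|\Psi|\le Ce^{-\Gamma t}\big(v(x,t)w(y,t)+v(y,t)w(x,t)\big).
$$

Since $e^{-tH}$ has norm $e^{-\lambda_1t}$ on $L^2(\Omega)$, it follows that

$$
\|\Psi(\cdot,\cdot,t)\|_{L^2(\Omega\times\Omega)}\le2C\,\|v_0\|_2\|w_0\|_2\,e^{-(2\lambda_1+\Gamma)t}.
$$

On the other hand,

$$
\iint\Psi(x,y,t)\,u_1(x)u_2(y)\,dx\,dy=e^{-(\lambda_1+\lambda_2)t}\langle v_0,z\rangle ,
$$

and $\langle v_0,z\rangle\neq0$. Letting $t\to\infty$ gives $\lambda_1+\lambda_2\ge2\lambda_1+\Gamma$. This proves the Theorem, and with it (1). ∎

## 3. Remarks

**The general comparison theorem.** The same proof gives [AC, Theorem 1.3]. Let $\tilde V$ be continuous and even. Suppose that $\frac12\big(V(m+re)+V(m-re)\big)-\tilde V(r)$ is nondecreasing in $r\ge0$; this is the modulus of convexity condition of [AC].

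For $l>d/2$, let $\varphi,\varphi_2$ be the first two Dirichlet eigenfunctions of $-\partial_r^2+\tilde V$ on $(-l,l)$, both positive on $(0,l)$. Let $\Gamma$ be the difference of their eigenvalues, and let $\psi$ be a small positive multiple of $\varphi_2/\varphi$. The Wronskian $\varphi^2\psi'$ vanishes at $\pm l$ and has derivative $-\Gamma\varphi^2\psi$, so $\psi'>0$ on $(-l,l)$. The argument of Section 2 therefore applies, and we let $l\downarrow d/2$.

**Unbounded potentials.** The Lipschitz assumption in the Theorem is only a convenience. A finite convex function on $\Omega$ is Lipschitz on each compactly contained convex subdomain. The min–max values over $C_c^\infty(\Omega)$ are the limits of the eigenvalues along an exhaustion by such subdomains.

## Appendix. The drift Laplacian on a manifold

Here we prove [Y, Theorem 1.1], which was not used above. By (2), only the two endpoint bounds need proof. These follow from the classical gradient estimate of [LY, SWYY, Y], and Yau's analysis of intermediate $\beta$ can be omitted. I claim no novelty here beyond that reduction.

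**Proposition.** *Let $M$ be a compact connected Riemannian manifold of diameter $d$, with $\mathrm{Ric}\ge0$ and smooth convex boundary. Let $W$ be a smooth vector field on the interior of $M$ with $\langle\nabla_\xi W,\xi\rangle\ge\sqrt{c/2}\,|\xi|^2$, where $c>0$. Put $L=\Delta-2W\cdot\nabla$. Suppose that a nonconstant $u\in C^2(M)$ satisfies $Lu=-\lambda u$ and $\partial_\nu u=0$. Then $\lambda\ge\max\{\pi^2/(4d^2),\sqrt{2c}\}$. In particular, $\lambda$ is at least the right side of (1).*

**Proof.** Let $\rho\in C^\infty(M)$ equal the distance to $\partial M$ near $\partial M$. Near the boundary, $W\cdot\nabla\rho$ increases along inward normal geodesics, so it is bounded above. Hence $L\rho$ is bounded below.

Suppose that $P\in C^1(M)$ is smooth in the interior and has outward derivative $\partial_\nu P\le0$. Then $P+\varepsilon\rho$ attains its maximum in the interior for every $\varepsilon>0$. Letting $\varepsilon\to0$ gives interior points converging to a maximum point $x_0$ of $P$, along which

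$$
\nabla P\to0,\qquad\limsup LP\le0. \tag{6}
$$

Take $P=|\nabla u|^2+\alpha u^2$, for which $\partial_\nu P=-2\,\mathrm{II}(\nabla u,\nabla u)\le0$. Bochner's formula gives

$$
\tfrac12LP\ \ge\ |\nabla^2u|^2+(\sqrt{2c}-\lambda+\alpha)|\nabla u|^2-\alpha\lambda u^2 .
$$

By (6), the right side is nonpositive at $x_0$, and $\nabla P(x_0)=0$.

For $\alpha=0$ we have $\nabla u(x_0)\ne0$, so $\lambda\ge\sqrt{2c}$.

Now take $\alpha=\lambda$, and normalize $\max|u|=1$. If $\nabla u(x_0)\neq0$, then $\nabla P(x_0)=0$ makes $-\lambda u$ an eigenvalue of $\nabla^2u$ at $x_0$. The right side above is then positive, a contradiction. So $\nabla u(x_0)=0$, and therefore $|\nabla u|^2\le\lambda(1-u^2)$ on $M$.

Finally, (6) applied to $P=\pm u$ gives $\min u\le0\le\max u$. Integrate $|\nabla\arcsin u|\le\sqrt\lambda$ along a shortest path from $\{u=0\}$ to $\{|u|=1\}$. This gives $\pi/2\le d\sqrt\lambda$. ∎
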